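\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\t{\otimes}
\def\s{\sigma}
\def\der{\partial}
\def\CC{\mathcal{C}}
\def\CD{\mathcal{D}}
\def\CM{\mathcal{M}}
\def\CO{\mathcal{O}}
\def\CS{\mathcal{S}}
\def\CV{\mathcal{V}}
\def\G{\Gamma}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\ad{{\rm ad}\,}
\def\tR{\widetilde{R}}
\def\tD{\widetilde{D}}
\newcommand{\step}[2]{\medskip\noindent{\em Step #1. #2}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Galois group of an endomorphism of the Weyl algebra\\ is a quantum permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Conjecture of Dixmier fails for the Weyl algebras $A_n$, $n\geq2$. An endomorphism $\s$ of $A_n$ makes the Weyl skew field $D$ a finite extension of $E=\s(D)$. Modulo large primes this extension has a Galois closure. We prove that {\em in characteristic zero it is governed by a quantum permutation group, which can be infinite}. More precisely, the tensor category generated by the $E$-bimodule $D$ becomes, after extension of scalars, the category of representations of a quantum subgroup of $S_d^+$, where $d=[D:E]$. If $\G$ and $\Delta\subseteq S_b$ are the Galois groups of any two non-invertible Keller maps, then the quantum group $\G^{*b}\rtimes\Delta$ occurs. For every $n\geq3$, the algebra $A_n$ has an endomorphism without a Galois closure.
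\end{abstract}

\section{Introduction}

The ground field is $\C$, and all bimodules are central over it. We write $A_n=\C\langle x_1,\ldots,x_n,\der_1,\ldots,\der_n\rangle$ for the Weyl algebra and $D_n$ for its skew field of fractions. A {\em Keller map} is a polynomial map $F:\A^n\to\A^n$ with nonzero constant Jacobian. It {\em lifts} to an endomorphism $\widehat F$ of $A_n$, given by $x_i\mapsto F_i$, $\der_i\mapsto\der/\der F_i$.

\head{The Conjecture of Dixmier and the Jacobian Conjecture.} Dixmier \cite{Dix} asked whether all endomorphisms of $A_1$ are automorphisms. Bavula \cite{Bav} proved the analogous statement for the algebra of polynomial integro-differential operators. He also pointed out how little is understood about the link between Dixmier's question and the Jacobian Conjecture. Both conjectures are now known to fail in higher rank, so the task is to describe the non-invertible endomorphisms and to compare them with Keller maps.

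The basic invariant of a Keller map $F$ is its {\em Galois group}, the permutation group attached to the normal closure of $\C(x)/\C(F)$. The aim of this paper is to find the corresponding invariant of an endomorphism $\s$ of $A_n$. Put
$$D:=D_n,\qquad E:=\s(D).$$
A {\em Galois closure} of $\s$ is a skew field $\tD\supseteq D$ with a finite group of automorphisms whose fixed ring is $E$. Lifts of Keller maps have Galois closures. So does the reduction of any $\s$ modulo a large prime. Indeed, the reduction of $D$ is obtained from that of $E$ by an extension of the centre of bounded degree \cite{Ts,BK}, and one takes the normal closure of this extension.

Let $\CC(\s)$ be the category of subquotients of finite direct sums of the $E$-bimodules $D^{\t_Ek}$, $k\geq0$. For $\s=\widehat F$, it is the category of representations of the Galois group of $F$.

The {\em quantum permutation group} $S_d^+$ of Wang \cite{W2} is given by the Hopf algebra $A_s(d)$. This algebra is generated by the entries of a $d\times d$ matrix in which each row and each column consists of orthogonal idempotents with sum $1$. Its Hopf quotients are the quantum subgroups of $S_d^+$. The commutative ones are the function algebras $\CO(\G)$ of the subgroups $\G\subseteq S_d$.

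\begin{theorem}\label{T1}
Let $\s$ be an endomorphism of $A_n$, and let $d=[D:E]$. Then $\CC(\s)$ is a rigid tensor category. There are a field $\Omega\supseteq\C$, a Hopf quotient $H$ of $\Omega\t A_s(d)$, and a tensor equivalence
$$\Omega\t\CC(\s)\simeq H\mbox{\rm -comod}$$
that takes the algebra $D$ to the algebra $\Omega^d$ with its standard coaction.
\end{theorem}

We call such an $H$ a {\em quantum Galois group} of $\s$. For $d\leq3$ it is an ordinary finite group, since $A_s(d)$ is then commutative. In general it is not.

Let $\G\subseteq S_a$ and $\Delta\subseteq S_b$. The group $\Delta$ permutes the factors of the free product $\CO(\G)^{*b}$. Let $H(\G,\Delta)=\CO(\G)^{*b}\rtimes\CO(\Delta)$ be the Hopf algebra whose comodules are the $\Delta$-equivariant comodules over this free product. As an algebra it is the tensor product of its two parts. Its largest commutative quotient is the algebra of functions on the wreath product $\G\wr\Delta$.

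\begin{theorem}\label{T2}
Let $F$ and $G$ be non-invertible Keller maps of $\A^m$ and $\A^l$, with Galois groups $\G\subseteq S_a$ and $\Delta\subseteq S_b$. Let $\widehat F$ and $\widehat G$ act on the two factors of $A_{m+l}=A_m\t A_l$. Then there is an automorphism $\alpha$ of $A_{m+l}$ such that, for $\s=\widehat F\alpha\widehat G$, there is a tensor equivalence
$$\CC(\s)\simeq H(\G,\Delta)\mbox{\rm -comod},\qquad D\mapsto\C^{ab}.$$
\end{theorem}

\begin{theorem}\label{T3}
Let $F$ and $G$ be non-invertible Keller maps of $\A^n$. There is an automorphism $\alpha$ of $A_n$ such that, for $\s=\widehat F\alpha\widehat G$, the category $\CC(\s)$ has infinitely many simple objects. In particular, for each $n\geq3$, the algebra $A_n$ has an endomorphism $\s$ with the following properties.
\begin{enumerate}
\item $\s$ has no Galois closure, although its reductions modulo large primes do.
\item No stabilization $\s\t{\rm id}$ is a lift of a Keller map, even up to composition on both sides with automorphisms of the Weyl skew field.
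\end{enumerate}
\end{theorem}

{\it Structure of the Proof}. Steps 1--4 prove Theorem \ref{T1}. Steps 5--7 prove a freeness theorem (Theorem \ref{Free}), from which the other two theorems follow.

\medskip\noindent
{\em Step 1}. In an ultraproduct of reductions, $D$ arises from $E$ by an extension $Z/C$ of centres.\\
{\em Step 2}. There is an exact tensor functor $\omega$ from $\CC(\s)$ to $C$-vector spaces, with $\omega(D)=Z$.\\
{\em Step 3}. The trace of $Z/C$ comes from a bimodule map $D\to E$.\\
{\em Step 4}. Tannaka reconstruction gives $H$.\\
{\em Step 5}. Two inequalities relate the ranks of an $A_1$-module to its singularities.\\
{\em Step 6}. Alternating products of finite local systems in different coordinates $x+c\der$ are simple bimodules.\\
{\em Step 7}. The same is true in the presence of further variables.\\
{\em Step 8}. Galois descent gives Theorem \ref{T2}.\\
{\em Step 9}. The coordinates $x$ and $x+\der$ give Theorem \ref{T3}. $\Box$

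\medskip
{\em Example}. Alp\"oge's map \cite{Al,Gao} has degree $3$ and Galois group $S_3$. Taking it for both $F$ and $G$ in Theorem \ref{T2} gives an endomorphism of $A_6$ with $d=9$. The elements of $D^{\t_E4}$ that commute with $E$ form a space of dimension $57$. A Galois closure with group $S_3\wr S_3$ would give $58$, the number of its orbits on quadruples. The difference comes from the pattern $(1,2,1,2)$ of blocks, which carries three invariants in a free product and four in a direct product.

\medskip
{\em Remark}. The invariant of $\s$ is the category $\CC(\s)$ together with its algebra $D$. We do not prove that $H$ is unique, or that it is always cosemisimple. We do not know whether Galois closures can fail to exist for $n=2$. The paper does not decide the Conjecture of Dixmier for $A_1$ or the plane Jacobian Conjecture.

\head{Ideas behind the proof.} Reduction to the centre in characteristic $p$ is the method of Tsuchimoto \cite{Ts} and of Belov-Kanel and Kontsevich \cite{BK}. Cuadra, Etingof and Walton \cite{CEW} applied it to quantum symmetry. Step 3 uses bimodule duality, which Lauritzen and Thomsen \cite{LT} used to prove that the left and right indices agree for Weyl skew fields. The alternation of twists and Fourier transforms in Step 6 is that of Katz's algorithm \cite{Katz}. We run it in the direction of increasing rank, as a ping-pong argument.

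The viewpoint comes from subfactors. There, compositions of group inclusions can have infinite depth and can be free \cite{BH,BJ}, and the resulting categories are related to quantum permutation groups \cite{TW}. The term `quantum Galois group' is used in \cite{BCG} for a different object, a universal Hopf algebra acting on a subfactor.

\head{The Conjecture of Dixmier: recent progress.} The Jacobian and Dixmier conjectures are stably equivalent \cite{Ts,BK}. Alp\"oge's map disproves both for $n\geq3$. Counterexamples for $A_2$ are due to Kiselev, Petkov, Maeda, and Kuptsov and Khapilov; see \cite{KK}, where indices and intermediate skew fields are computed for a family of examples. A proof for $A_1$ is announced in \cite{Zh}. By \cite{CEW}, finite dimensional Hopf algebras act on $A_n$ only through groups. Theorem \ref{T2} shows that genuine quantum groups nevertheless appear in the Galois theory of $A_n$.

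\medskip
Section \ref{S2} collects the facts that we use. Sections \ref{S3}, \ref{S4} and \ref{S5} contain Steps 1--4, 5--7 and 8--9, respectively.

\section{Skew fields of differential operators and their bimodules}\label{S2}

For a finitely generated field $L$ over $\C$, let $D(L)$ be the skew field of fractions of its ring of differential operators. Thus $\widehat F(D_n)=D(\C(F))$. The order filtration has a commutative associated graded algebra. Comparing leading terms gives
\begin{equation}\label{outer}
rz=z'r,\quad 0\neq r\in D(L),\quad z,z'\in L\quad\Longrightarrow\quad z=z'.
\end{equation}

For a finite extension $T/L$, we have $D(T)=T\t_LD(L)=D(L)\t_LT$. Suppose that $T/L$ is Galois with group $\G$. Then $D(T)^{\G'}=D(T^{\G'})$ for every subgroup $\G'$, and
$$D(T)\t_{D(L)}D(T)\simeq\bigoplus_{\gamma\in\G}D(T)_\gamma,$$
where the subscript means that the right action is twisted by $\gamma$. So Galois descent applies to $D(T)/D(L)$. We also use the classical fact that $\C(x)/\C(F)$ is not normal when $F$ is a non-invertible Keller map \cite[Theorem 2.1]{BCW}.

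\begin{lemma}\label{finite}
If $\s$ has a Galois closure, then $\CC(\s)$ has finitely many simple objects.
\end{lemma}

{\it Proof}. Let $E=\tD^\G$. By the Galois theory of skew fields \cite[Section 3.3]{Cohn}, $[\tD:E]$ is finite, and every left $E$-linear endomorphism of $\tD$ has the form $b\mapsto\sum_\gamma\gamma(b)c_\gamma$. Hence $a\t b\mapsto(a\gamma(b))_\gamma$ embeds $\tD\t_E\tD$ in $\bigoplus_\gamma\tD_\gamma$. By induction, each $D^{\t_Ek}$ embeds in a direct sum of copies of the $E$-bimodule $\tD$, which has finite length. $\Box$

\head{Hopf algebras.} Comodules in `$H$-comod' are finite dimensional. We use the following results.
\begin{itemize}
\item[(H1)] A locally finite rigid abelian tensor category over a field, with an exact faithful tensor functor to finite dimensional vector spaces, is the category of comodules over a Hopf algebra. The given functor becomes the forgetful functor \cite[Theorem 5.4.1]{EGNO}.
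\item[(H2)] A coaction of a Hopf algebra on the algebra $\Omega^d$ that preserves the trace is induced by a Hopf algebra map from $\Omega\t A_s(d)$ \cite[Theorem 3.8]{Bic}.
\item[(H3)] A free product of function algebras of finite groups is cosemisimple. Its nontrivial simple comodules are the {\em reduced words}: tensor products of nontrivial irreducible representations in which neighbouring terms belong to different factors \cite{W1}.
\item[(H4)] Let $H$ be cosemisimple, and let $\CS$ be a right $H$-comodule algebra with coinvariants $R$. If the canonical map $\CS\t_R\CS\to\CS\t H$ is onto, then $\CS$ is a faithfully flat $H$-Galois extension of $R$ \cite[Theorem I]{Sch}. In this case the cotensor product $\Phi(X)=\CS\,\square_HX$ satisfies $\CS\t_R\Phi(X)\simeq\CS\t X$. Hence $\Phi$ is a tensor functor from left comodules to $R$-bimodules.
\end{itemize}

\head{Connections.} Let $k$ be an algebraically closed field of characteristic zero. A {\em connection} is a $k(u)[\der]$-module of finite dimension over $k(u)$. For $a\in k$, define its {\em defect} by
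$$m_a(\CM):=\dim\CM-\dim_k\ker\big(\der,\ k((u-a))\t\CM\big).$$
The following facts are standard \cite{Mal,PS}.
\begin{itemize}
\item[(C1)] $m_a(\CM)=m_a(\CM^*)$, and the defect does not increase on passing to a quotient.
\item[(C2)] An operator in $k[u][\der]$ of order $e$ with leading coefficient $q$ has at least $e-{\rm ord}_aq$ independent solutions in $k[[u-a]]$.
\item[(C3)] A tensor product of semisimple connections is semisimple.
\end{itemize}

\medskip
{\it Definition}. A finite Galois extension $T/k_0(x)$ with group $\G$ is {\em amply ramified} if $T\t_{k_0}\overline{k_0}$ is a field and the following holds. For each nontrivial irreducible representation $\rho$ of $\G$, there are at least $|\G|(|\G|+2)$ points of $\overline{k_0}$ whose inertia groups act nontrivially in $\rho$.

\medskip
This property survives extensions of $k_0$.

\begin{lemma}\label{ample}
Let $m\geq2$, and let $T/\C(x_1,\ldots,x_m)$ be a finite Galois extension. After a polynomial change of coordinates, $T$ is amply ramified over $k_0(x_1)$, where $k_0=\C(x_2,\ldots,x_m)$.
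\end{lemma}

{\it Proof}. Let $f_1,\ldots,f_s$ be the irreducible equations of the branch divisors in $\A^m$. After a linear change, each of them involves $x_2$. Substitute $x_j\mapsto x_j+x_1^{e^{j-1}}$ for $j\geq2$, where $e$ exceeds $|\G|(|\G|+2)$ and all $\deg f_i$. Then each $f_i$ has constant leading coefficient and degree at least $e$ in $x_1$.

No branch divisor is now a cylinder over a divisor of $\A^{m-1}$. Hence the algebraic closure of $k_0$ in $T$ is unramified in codimension one over $\A^{m-1}$. By purity and simple connectivity, it equals $k_0$. So $T\t_{k_0}\overline{k_0}$ is a field.

The affine line over $\overline{k_0}$ is simply connected, so the inertia groups at its points generate $\G$. One of them therefore acts nontrivially in $\rho$. It lies over a root of some $f_i$. The polynomial $f_i$ has at least $e$ roots, and their inertia groups are conjugate. $\Box$

\section{Proof of Theorem \ref{T1}}\label{S3}

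Put $A=A_n$ and $B=\s(A)$. Let $e$ be the largest degree of the images of the standard generators. If $r$ elements of $A$ are left independent over $B$, then counting dimensions in the Bernstein filtration gives $r\leq e^{2n}$. So $EA$ has finite left dimension over $E$. Right multiplication by a nonzero element of $A$ is injective on $EA$, hence bijective. Therefore $EA=D$.

Fix a left $E$-basis $b_1=1,\ldots,b_d\in A$ of $D$. The same argument shows that the right dimension is finite.

Identify $\C$ with a non-principal ultraproduct of the fields $\overline{\mathbb F}_p$. `Almost all' refers to the ultrafilter. Let $D_p$ be the skew field of $A_p=A_n(\overline{\mathbb F}_p)$. It has dimension $p^{2n}$ over its centre $Z_p$. Let $B_p\subseteq A_p$ be the subalgebra generated by the $p$-components of the $\s(x_i)$ and $\s(\der_i)$. It is a PI domain; let $E_p\subseteq D_p$ be its skew field of fractions and $C_p$ the centre of $E_p$. Write $D_*,E_*,Z,C$ for the ultraproducts of $D_p,E_p,Z_p,C_p$. Then $D\subseteq D_*$ and $E\subseteq E_*$.

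\step{1}{$E_*\t_ED=D_*=E_*\t_CZ$, and $[Z:C]=d$.}

Right multiplication by the generators of $A$ is given in the basis $b_i$ by matrices over $E$ that satisfy the Weyl relations. For almost all $p$, their components make $E_p^d$ an $(E_p,A_p)$-bimodule. Its standard basis satisfies $e_1b_i=e_i$, and $e_1$ commutes with the generators of $B_p$.

Hence $E_p^d$ is a quotient of $E_p\t_{B_p}A_p$, which embeds in $D_p$. So $d\leq[D_p:E_p]$. On the other hand, $\sum E_pb_i$ is stable under right multiplication by $A_p$, so it equals $D_p$. Thus the $b_i$ form a basis of $D_p$, which proves the first equality.

The index of the skew field $E_pZ_p$ in $D_p$ is a power of $p$ and is at most $d$. So $E_pZ_p=D_p$ for almost all $p$. It follows that $C_p\subseteq Z_p$. The ring $E_p\t_{C_p}Z_p$ is simple, hence equal to $D_p$. The same proof works on the right, so both dimensions of $D$ over $E$ equal $[Z:C]$.

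\step{2}{There is an exact faithful tensor functor $\omega$ from $\CC(\s)$ to $C$-vector spaces, and $\omega(D)=Z$ as an algebra.}

The centralizer of $E$ in $E_*$ is $C$, because an element that commutes with the generators of $B_p$ is central in $E_p$.

Let $U$ be a finite dimensional $C$-space. We claim that every $(E_*,E)$-subbimodule $Y$ of $E_*\t_CU$ has the form $E_*\t_CU'$. Indeed, $Y$ is an ultraproduct of left $E_p$-subspaces $Y_p\subseteq E_p^{\dim U}$. Almost all $Y_p$ are stable under right multiplication by the generators of $B_p$. Having finite dimension, they are stable under $E_p$. So they are defined over $C_p$, as claimed.

For an $E$-bimodule $M$, put
$$\omega(M):=\{m\in E_*\t_EM\mid em=me\ \mbox{ for all }e\in E\}.$$
Call $M$ {\em good} if it has finite left dimension and $E_*\t_C\omega(M)\to E_*\t_EM$ is bijective. By Step 1, $D$ is good and $\omega(D)=Z$. By the claim, subquotients of good bimodules are good, and $\omega$ is exact on them. It preserves dimension, so it is faithful. For good $M$ and $N$,
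$$E_*\t_EM\t_EN=\omega(M)\t_C(E_*\t_EN)=E_*\t_C\omega(M)\t_C\omega(N).$$
So $M\t_EN$ is good, and $\omega$ is a tensor functor.

\step{3}{There is an $E$-bimodule map $\tau:D\to E$ with $\omega(\tau)={\rm tr}_{Z/C}$. The category $\CC(\s)$ is rigid.}

The Koszul resolution of $A$, localized on both sides, gives a natural isomorphism $HH^{2n}(D,N)\simeq N/[D,N]$ for all $D$-bimodules $N$. The same holds for $E\simeq D$.

Let $M={}_ED_D$, and give $E\t_\C D$ its outer $(E,D)$-bimodule structure. The group
$$X={\rm Ext}^{2n}_{E\t D^{op}}(M,E\t_\C D)$$
is a $(D,E)$-bimodule through the inner structure. We compute it in two ways. Since $M$ is free of rank one over $D$,
$$X=HH^{2n}(E,E\t_\C D)\simeq{}_DD_E.$$
Since $M$ is free of finite rank over $E$, with left dual $M^*=\Hom_E({}_EM,{}_EE)$,
$$X=HH^{2n}\big(D,\Hom_E(M,E\t_\C D)\big)=HH^{2n}(D,M^*\t_\C D)\simeq M^*.$$
So $M^*\simeq{}_DD_E$. The image of $1$ in $M^*$ is a nonzero $E$-bimodule map $\tau:D\to E$.

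The pairing $\tau(ab)$ is nondegenerate, because $D$ is a skew field. Thus $D$ is its own left and right dual. Duality is exact, so $\CC(\s)$ is rigid.

Let $\sum a_i\t a_i'\in D\t_ED$ be the copairing. It commutes with $D$, so $\sum a_ia_i'$ lies in the centre $\C$ of $D$. Since $C$ has characteristic zero, we can write $\omega(\tau)={\rm tr}_{Z/C}(\zeta\,\cdot\,)$ with $0\neq\zeta\in Z$. The copairing of this form has product $\zeta^{-1}$. Hence $\zeta\in\C^*$, and we rescale $\tau$.

\step{4}{Construction of $H$.}

The unit object $E$ is simple, with endomorphism ring $\C$. So $\Hom(E,M)$ has finite dimension for every $M$. By rigidity, $\CC(\s)$ is locally finite. It is therefore the category of comodules over a coalgebra \cite[Theorem 1.9.15]{EGNO}. Extending the scalars of this coalgebra defines $\Omega\t\CC(\s)$. We take $\Omega=\overline C$.

The category $\CC(\s)$ is a union of subcategories $\Lambda$-mod, with $\Lambda$ a finite dimensional $\C$-algebra. On such a subcategory, $\Omega\t_C\omega$ has the form $Q\t_\Lambda-$ for a right module $Q$ over $\Omega\t\Lambda$. All simple $\Omega\t\Lambda$-modules come from $\Lambda$. Exactness and faithfulness of $\omega$ therefore make $Q$ a projective generator. So $\omega$ extends to an exact faithful tensor functor on $\Omega\t\CC(\s)$, and (H1) gives a Hopf algebra $H$.

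The algebra $D$ corresponds to $\Omega\t_CZ\simeq\Omega^d$. By Step 3, the coaction preserves the trace. So (H2) gives a map $\Omega\t A_s(d)\to H$. It is onto, since every comodule is a subquotient of a direct sum of tensor powers of $\Omega^d$. $\Box$

\section{Local systems in different coordinates are free}\label{S4}

Let $k_0$ be a finitely generated field over $\C$. Put $R=D(k_0(x))$, and let $\der$ be the $k_0$-linear derivation $\der/\der x$. For $c\in k_0$, the locally nilpotent derivation $\ad(c\der^2/2)$ of the differential operators on $k_0[x]$ exponentiates to an automorphism $\beta_c$ of $R$. It fixes $k_0$ and $\der$, and $\beta_c(x)=x+c\der$.

Fix distinct elements $c_1,\ldots,c_q\in k_0$, $q\geq2$, and amply ramified extensions $T_i/k_0(x)$ with groups $\G_i$. Let $S_i$ be the skew field $D(T_i)$, regarded as an extension of $R$ through
$$R\stackrel{\beta_{c_i}^{-1}}{\longrightarrow}R\subseteq D(T_i).$$
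So in $S_i$ the field $T_i$ is an extension of $k_0(u_i)$, where $u_i:=x+c_i\der\in R$. For a representation $\rho$ of $\G_i$, define the $R$-bimodule
$$\Phi_i(\rho):=(S_i\t_\C\rho)^{\G_i}.$$

\begin{theorem}\label{Free}
Let $\ell\geq1$, let $i_s\neq i_{s+1}$ for all $s$, and let $\rho_s$ be a nontrivial irreducible representation of $\G_{i_s}$. Then the bimodule
$$W=\Phi_{i_\ell}(\rho_\ell)\t_R\cdots\t_R\Phi_{i_1}(\rho_1)$$
is simple and is not isomorphic to $R$.
\end{theorem}

Let $k$ be the algebraic closure of $k_0(\lambda)$, where $\lambda$ is a new variable. In this section $A$ denotes the first Weyl algebra $k\langle x,\der\rangle=k[u_i][\der]$. For a simple $A$-module $M$, put
$$M[i]:=k(u_i)\t_{k[u_i]}M,\qquad r_i(M):=\dim M[i].$$
The connection $M[i]$ is zero or simple. The field $T=T_i\t_{k_0}k$ is Galois over $k(u_i)$ with group $\G_i$. Each representation $\rho$ gives a connection $\CV_\rho=(T\t\rho)^{\G_i}$.

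\step{5}{Two inequalities.}

\begin{lemma}\label{LA}
If $M$ is a simple $A$-module and $j\neq i$, then $\sum_{a\in k}m_a(M[i])\leq r_j(M)$.
\end{lemma}

{\it Proof}. Let $0\neq v\in M$ and $r=r_j(M)$. The vectors $v,u_iv,\ldots,u_i^rv$ are dependent in $M[j]$. So $v$ is killed by a nonzero operator $P=\sum_{s\leq r}p_s(u_j)u_i^s$.

We have $u_j=u_i+(c_j-c_i)\der$. Hence the leading coefficient of $P$, as an operator in $k[u_i][\der]$, has degree at most $r$. By (C1) and (C2), the defects of the connection defined by $P$ add up to at most $r$. The connection $M[i]$ is a quotient of this one. $\Box$

\begin{lemma}\label{LB}
Let $\CM$ and $\CM'$ be simple connections over $k(u_i)$. Suppose that $\CM'\subseteq\CV_\rho\t\CM$, where $\rho$ is irreducible. If the inertia groups at $a\in k$ act nontrivially in $\rho$, then
$$m_a(\CM)+m_a(\CM')\geq\dim\CM/|\G_i|.$$
\end{lemma}

{\it Proof}. The space of horizontal maps $T\t\CM'\to T\t\CM$ is a $\G_i$-module that contains $\rho^*$. Let $\gamma$ generate the inertia group of a place of $T$ over $a$. Choose a horizontal map $f$ with $f':=\gamma f-f\neq0$.

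The $\G_i$-translates of the image of $f'$ span a subconnection that descends to $k(u_i)$. Since $\CM$ is simple, they span $T\t\CM$. So ${\rm rank}\,f'\geq\dim\CM/|\G_i|$.

Now complete at the chosen place. Let $v$ and $\xi$ be horizontal sections of $\CM'$ and $\CM^*$ over $k((u_i-a))$. They are fixed by $\gamma$, and so is the constant $\xi(f(v))$. Hence $\xi(f'(v))=0$. By (C1), $f'$ therefore maps a subspace of codimension $m_a(\CM')$ into a subspace of dimension $m_a(\CM)$. So ${\rm rank}\,f'\leq m_a(\CM)+m_a(\CM')$. $\Box$

\step{6}{Theorem \ref{Free} holds for the first Weyl algebra over $k_0$.}

Call a simple $A$-module $M$ {\em $i$-admissible} if $r_i(M)>0$ and $r_j(M)\leq r_i(M)$ for some $j\neq i$.

\begin{lemma}\label{PP}
Let $M$ be $i$-admissible, and let $\rho$ be a nontrivial irreducible representation of $\G_i$.
\begin{enumerate}
\item If $M'$ is a simple $A$-module and $0\neq M'[i]\subseteq\CV_\rho\t M[i]$, then $r_j(M')>r_i(M')$ for all $j\neq i$. So $M'$ is $j$-admissible for every $j\neq i$, and it is not $i$-admissible.
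\item The connection $\CV_\rho\t M[i]$ is simple.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Put $g=|\G_i|$ and $r=r_i(M)$. By Lemma \ref{LA} and admissibility, $\sum_am_a(M[i])\leq r$. Lemma \ref{LB} applies at $g(g+2)$ or more points. So, for $j\neq i$,
$$r_j(M')\geq\sum_am_a(M'[i])\geq(g+2)r-r>gr\geq r_i(M').$$

2. By statement 1, $\Hom(M[i],\CV_{\rho'}\t M[i])=0$ for every nontrivial irreducible $\rho'$. The trivial representation occurs once in $\rho^*\t\rho$, so
$$\End(\CV_\rho\t M[i])=\Hom(M[i],\CV_{\rho^*\t\rho}\t M[i])=k.$$
By (C3), the connection is simple. $\Box$

\medskip
Let $A'=k_0\langle x,\der\rangle$, and let $R'\subseteq R$ be its skew field of fractions. Define $S_i'$, $\Phi_i'(\rho)$ and $W'$ as above, with the skew field of $T_i[\der]$ in place of $D(T_i)$. The $R'$-bimodules $\Phi_i'(\rho)$ and $W'$ are central over $k_0$. We show that $W'$ is simple and $W'\not\simeq R'$.

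We claim that, in the situation of Lemma \ref{PP}, there is a module $M'$ as in statement 1 with
\begin{equation}\label{move}
\Phi_i'(\rho)\t_{A'}M\simeq R'\t_{A'}M'
\end{equation}
as modules over $R'\t_{k_0}k$. Put $u=u_i$ and $\CD=k_0(u)[\der]$, and set
$$\CV^0=(T_i\t\rho)^{\G_i},\qquad M^0=k_0(u)\t_{k_0[u]}M,\qquad Q=\CV^0\t_{k_0(u)}M^0.$$
The left side of (\ref{move}) is $R'\t_\CD Q$. The module $M^0$ is simple over $\CD\t_{k_0}k$. Both $M^0$ and $Q$ are torsion-free over $k[u]$.

Cyclic $A$-submodules of $Q$ are proper quotients of $A$, so they have finite length. Choose a simple $A$-submodule $M'\subseteq Q$. By Lemma \ref{PP}.(2), $M'[i]=\CV_\rho\t M[i]$. So $Y=Q/k_0(u)M'$ is a torsion module over $k[u]$. Then, over $\CD\t_{k_0}k$,
$$\Hom(Q,Y)=\Hom(M^0,(\CV^0)^*\t Y)=0,$$
because $M^0$ is simple and torsion-free. Thus $Y=0$, and (\ref{move}) follows.

Now take $M_0=A/A(\der-\lambda)$. All its ranks $r_i$ equal $1$, so it is $i$-admissible for every $i$. Applying (\ref{move}) $\ell$ times gives
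$$W'\t_{k_0(\der)}k=W'\t_{A'}M_0\simeq R'\t_{A'}M_\ell,$$
where $\der$ acts on $k$ as $\lambda$, and $M_\ell$ is a simple $A$-module that is not $i_\ell$-admissible. The left side is nonzero. The right side is an Ore localization of a simple module, so it is simple over $R'\t_{k_0}k$. Hence $W'$ has no proper nonzero subbimodule.

Suppose that $W'\simeq R'$. Then $R'\t_{A'}M_\ell\simeq R'\t_{A'}M_0$. The modules $M_\ell$ and $M_0$ are the $A$-socles of the two sides. So $M_\ell\simeq M_0$, which contradicts the admissibility of $M_0$.

\step{7}{Proof of Theorem \ref{Free}.}

We have $S_i=R\t_{R'}S_i'=S_i'\t_{R'}R$. Hence $W=R\t_{R'}W'$, and $W'\subseteq W$ commutes with $k_0$.

Choose a transcendence basis $t_1,\ldots,t_s$ of $k_0$. Then $R$ is the skew field of fractions of $P=R'[\der_{t_1},\ldots,\der_{t_s}]$, and $PW'=\bigoplus_\mu\der_t^\mu W'$. On $P$ and on $PW'$, the operator $-\ad t_j$ is formal differentiation with respect to $\der_{t_j}$.

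A nonzero subbimodule of $W$ meets $PW'$, as one sees by clearing denominators. Applying the $\ad t_j$ shows that it meets $W'$. By Step 6 it contains $W'$, so it equals $W$.

Suppose that $0\neq w\in W$ commutes with $R$. The left ideal $\{p\in P\mid pw\in PW'\}$ is nonzero and stable under all $\ad t_j$. So it contains a nonzero element of $R'$, which gives $w\in PW'$. Since $w$ commutes with the $t_j$, it lies in $W'$. Then $W'=R'w\simeq R'$, contrary to Step 6. $\Box$

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}

For polynomial automorphisms $\phi$ and $\psi$, we have $\widehat{\phi\circ F}=\widehat F\widehat\phi$ and $\widehat{G\circ\psi}=\widehat\psi\widehat G$. So changes of coordinates in the target of $F$ and in the source of $G$ can be absorbed into $\alpha$.

Let $L/\C(x)$ be the field extension defined by $F$, where $x$ now denotes the target coordinates. Let $\widetilde L$ be its normal closure, with group $\G$, and write $L=\widetilde L^{\G'}$. By Lemma \ref{ample}, we may assume that $\widetilde L$ is amply ramified with respect to $x_1$.

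\step{8}{Proof of Theorem \ref{T2}.}

Let $y$ be the source coordinates of $G$. Let $N$ be the normal closure of $\C(y)/\C(G)$, with group $\Delta$, and write $\C(y)=N^{\Delta'}$. Choose a linear form $c=c(y)$ that generates $\C(y)$ over $\C(G)$. Its conjugates $c_1=c,\ldots,c_b\in N$ are distinct, and $b\geq2$. Put
$$\beta_c=\exp\ad\big(c(y)\der_{x_1}^2/2\big)\in{\rm Aut}(A_{m+l}),\qquad\s=\widehat F\beta_c^{-1}\widehat G.$$
The extension $E\subseteq D$ is then isomorphic to
\begin{equation}\label{tower}
D(\C(x,G))\subseteq D(\C(x,y))\stackrel{\beta_c^{-1}}{\longrightarrow}D(\C(x,y))\subseteq D(L(y)).
\end{equation}

We apply Section \ref{S4} with $k_0=N(x_2,\ldots,x_m)$, with the constants $c_1,\ldots,c_b$, and with every $T_i$ equal to the compositum $T=\widetilde LN$. Write $\tR=D(k_0(x_1))$ for the skew field called $R$ there. It is Galois over $E$ with group $\Delta$.

For $\delta\in\Delta$, we have $\delta\beta_{c_i}\delta^{-1}=\beta_{c_{\delta i}}$. So the action of $\delta$ on $D(T)$ gives isomorphisms $S_i\to S_{\delta i}$ that extend $\delta$ on $\tR$ and commute with $\G$.

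\medskip
{\it The free product}. Let $\CS$ be the coproduct of the rings $S_1,\ldots,S_b$ over $\tR$. The Hopf algebra $H_0=\CO(\G)^{*b}$ coacts on $\CS$, and $\Delta$ acts compatibly on both.

Write $S_i=\tR\oplus S_i^+$, where $S_i^+$ is the sum of the nontrivial isotypic components. Then $\CS$ is the direct sum of $\tR$ and of all alternating tensor products of the $S_i^+$. By (H3), its ring of coinvariants is $\tR$.

The elements $h\in H_0$ for which $1\t h$ lies in the image of the canonical map form a subalgebra. This subalgebra contains every free factor, because $S_i/\tR$ is Galois. So the canonical map is onto. By (H4), we obtain a tensor functor $\Phi$ from $H_0$-comodules to $\tR$-bimodules, and it restricts to $\Phi_i$ on the $i$-th factor.

By (H3) and Theorem \ref{Free}, $\Phi$ takes simple comodules to simple bimodules, and only the trivial one to $\tR$. Thus $\Phi$ is bijective on morphisms out of the unit object. By rigidity it is fully faithful. Its image is semisimple and closed under subquotients.

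\medskip
{\it Descent}. For a $\Delta$-equivariant comodule $X$, put $\Psi(X)=\Phi(X)^\Delta$. By Galois descent, $\Psi$ is a tensor functor from $H(\G,\Delta)$-comod to $E$-bimodules. Descent on both sides identifies $E$-bimodules with $(\Delta\times\Delta)$-equivariant $\tR$-bimodules. Under this identification, $\Psi(X)$ corresponds to the bimodule induced from the diagonal subgroup,
\begin{equation}\label{ind}
\tR\t_E\Psi(X)\t_E\tR=\bigoplus_{\delta\in\Delta}\Phi(X)_\delta.
\end{equation}

By Step 7, every $\Phi(X)$ has a left $\tR$-basis that commutes with $N$. By (\ref{outer}), the twist $\Phi(X)_\delta$ has no nonzero element that commutes with $N$ when $\delta\neq1$. So summands in (\ref{ind}) with different indices $\delta$ have no common composition factor, even for different comodules $X$.

Consequently, morphisms and subobjects respect the decomposition (\ref{ind}). Equivariant ones are determined by their component at $\delta=1$, and this component is $\Delta$-equivariant. Hence $\Psi$ is fully faithful, and its image is closed under subquotients.

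Finally, let $X=\C^{ab}$ be the product of $b$ copies of the algebra of functions on $\G/\G'$. The $i$-th free factor coacts on the $i$-th copy, and $\Delta$ permutes the copies. By (\ref{tower}),
$$\Psi(X)=\Big(\prod_iS_i^{\G'}\Big)^\Delta=S_1^{\G'\times\Delta'}=D.$$
The matrix coefficients of $X$ are the products $u^{(i)}_{st}v_{ij}$, where $u^{(i)}$ and $v$ are the permutation matrices of the $i$-th copy of $\G$ and of $\Delta$. Summing over $s$ gives $v_{ij}$, and summing over $j$ gives $u^{(i)}_{st}$. Both permutation groups are faithful, so these elements generate $H(\G,\Delta)$. Thus every comodule is a subquotient of a direct sum of tensor powers of $X$. The image of $\Psi$ is therefore $\CC(\s)$. $\Box$

\step{9}{Proof of Theorem \ref{T3}.}

Put $R=D_n$ and $k_0=\C(x_2,\ldots,x_n)$. Let $T_1$ be the normal closure of the extension $\C(x)/\C(G)$, and let $b=[\C(x):\C(G)]$. Since this extension is not normal, $\G_1={\rm Gal}(T_1/\C(x))$ is nontrivial. After changing the source coordinates of $G$, we may assume that $T_1$ is amply ramified over $k_0(x_1)$. Take
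$$T_2=\widetilde L,\qquad c_1=0,\qquad c_2=1,\qquad\s=\widehat F\beta_1^{-1}\widehat G.$$
As in (\ref{tower}), the extension $E\subseteq D$ is isomorphic to $D(\C(G))\subseteq R\subseteq S_2^{\G'}$.

Let $\rho_2$ be a nontrivial constituent of the permutation representation of $\G$. Then $\Phi_2(\rho_2)$ is a direct summand of the $R$-bimodule $D$.

The $(b+1)$-fold tensor power of $\C(x)$ over $\C(G)$ has a field factor $T_1$ in which the first and last embeddings are the standard one. To obtain it, list all $b$ embeddings, beginning with the standard one, and then repeat the first. Hence $S_1$ is a direct summand of the $R$-bimodule $R^{\t_E(b+1)}$. So is $\Phi_1(\rho_1)$, for any nontrivial irreducible representation $\rho_1$ of $\G_1$.

Put $W=\Phi_2(\rho_2)\t_R\Phi_1(\rho_1)$. Each $W^{\t_Rj}$ embeds in some $D^{\t_Ek}$, and it is simple by Theorem \ref{Free}. These bimodules are pairwise non-isomorphic. Otherwise $W$ would have dimension one, so it would be invertible. A positive power of it would then be isomorphic to $R$, contrary to Theorem \ref{Free}.

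Each $W^{\t_Rj}$ contains a simple object $U$ of $\CC(\s)$, and it is a quotient of $R\t_EU\t_ER$. The latter bimodule has finite length. Therefore $\CC(\s)$ has infinitely many simple objects.

For $n\geq3$, non-invertible Keller maps exist \cite{Al,Gao}, and Lemma \ref{finite} gives statement 1. Adding variables only extends $k_0$, so the same proof shows that $\s\t{\rm id}$ has no Galois closure. Lifts of Keller maps have one, and this property is preserved by composition with automorphisms of the skew field. This proves statement 2. $\Box$

\begin{thebibliography}{99}\small
\bibitem{Al} L. Alp\"oge, A counterexample to the Jacobian conjecture in dimension three, announcement, July 2026.
\bibitem{BCW} H. Bass, E. Connell and D. Wright, The Jacobian conjecture: reduction of degree and formal expansion of the inverse, {\em Bull. Amer. Math. Soc.} 7 (1982), 287--330.
\bibitem{Bav} V. V. Bavula, An analogue of the Conjecture of Dixmier is true for the algebra of polynomial integro-differential operators, arXiv:1011.3009.
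\bibitem{BK} A. Belov-Kanel and M. Kontsevich, The Jacobian conjecture is stably equivalent to the Dixmier conjecture, {\em Mosc. Math. J.} 7 (2007), 209--218.
\bibitem{BCG} S. Bhattacharjee, A. Chirvasitu and D. Goswami, Quantum Galois groups of subfactors, arXiv:2101.05575.
\bibitem{Bic} J. Bichon, Algebraic quantum permutation groups, arXiv:0710.1521.
\bibitem{BH} D. Bisch and U. Haagerup, Composition of subfactors: new examples of infinite depth subfactors, {\em Ann. Sci. \'Ecole Norm. Sup.} 29 (1996), 329--383.
\bibitem{BJ} D. Bisch and V. Jones, Algebras associated to intermediate subfactors, {\em Invent. Math.} 128 (1997), 89--157.
\bibitem{Cohn} P. M. Cohn, {\em Skew Fields}, Cambridge University Press, 1995.
\bibitem{CEW} J. Cuadra, P. Etingof and C. Walton, Finite dimensional Hopf actions on Weyl algebras, arXiv:1509.01165.
\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, {\em Bull. Soc. Math. France} 96 (1968), 209--242.
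\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, {\em Tensor Categories}, Amer. Math. Soc., 2015.
\bibitem{Gao} S. Gao, Counterexamples to the Jacobian conjecture in dimensions greater than two, arXiv:2608.00222.
\bibitem{Katz} N. Katz, {\em Rigid Local Systems}, Princeton University Press, 1996.
\bibitem{KK} D. Kuptsov and A. Khapilov, Pencils of plane curves, relative de Rham cohomology and the failure of the Dixmier conjecture for the second Weyl algebra, arXiv:2612.43062.
\bibitem{LT} N. Lauritzen and J. F. Thomsen, Bimodule duality and Artin's problem for skew field extensions, arXiv:2610.15469.
\bibitem{Mal} B. Malgrange, Sur les points singuliers des \'equations diff\'erentielles, {\em Enseign. Math.} 20 (1974), 147--176.
\bibitem{PS} M. van der Put and M. Singer, {\em Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{Sch} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, {\em Israel J. Math.} 72 (1990), 167--195.
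\bibitem{TW} P. Tarrago and J. Wahl, Free wreath product quantum groups and standard invariants of subfactors, arXiv:1609.01931.
\bibitem{Ts} Y. Tsuchimoto, Endomorphisms of Weyl algebra and $p$-curvatures, {\em Osaka J. Math.} 42 (2005), 435--452.
\bibitem{W1} S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} 167 (1995), 671--692.
\bibitem{W2} S. Wang, Quantum symmetry groups of finite spaces, {\em Comm. Math. Phys.} 195 (1998), 195--211.
\bibitem{Zh} A. Zheglov, The Conjecture of Dixmier for the first Weyl algebra is true, arXiv:2410.06959.
\end{thebibliography}

\end{document}
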